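\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{euscript}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\on}{\operatorname}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\ch}{\on{ch}}
\newcommand{\rad}{\on{rad}}
\newcommand{\pth}{\rightsquigarrow}

\newtheorem{theo}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{pro}[subsubsection]{Proposition}
\theoremstyle{remark}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{re}[subsubsection]{Remark}
\newtheorem{ex}[subsubsection]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Quasi-rational representations of $\sW$-algebras and periodic chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

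\begin{abstract}
We classify the simple $C_1$-cofinite, or quasi-rational, modules for the universal principal $\sW$-algebra of $\fsl_n$, for all $n$ and all positive rational shifted levels. To each integrality class of a highest weight we attach a partition, the Greene invariant of a periodic configuration of lattice points. The simple module is $C_1$-cofinite exactly when no two of these partitions share a part. For the proof, we realize affine crystal operators by intertwining operators between simple modules, and thereby reduce to products of minimal model representations.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{} A module $M$ for a vertex operator algebra is {\em $C_1$-cofinite}, or {\em quasi-rational}, if the vectors $a_{(-1)}m$, with $a$ of positive weight, span a subspace $C_1(M)$ of finite codimension. Nahm introduced this condition to guarantee finite fusion rules \cite{Nah}, and by a theorem of Huang the modules satisfying it form a braided monoidal category \cite{Hu}. For the Virasoro algebra, the simple objects of this category are known at every central charge: they are the modules in the Kac table \cite{CJORY}.

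For the principal $\sW$-algebras of higher rank, the question of which simple modules are quasi-rational goes back to early work on fusion for $\sW_3$, cf. \cite{Wa}. At irrational level, the completely degenerate modules of Arakawa--Frenkel \cite{AF} are $C_1$-cofinite \cite{CDN}, \cite{AL}, and Arakawa--Li conjecture that there are no others \cite[Conjecture 2.32]{AL}. The positive rational shifted levels, which account for all minimal model central charges, behave differently. The known examples there include the reductions of Weyl modules \cite[Proposition 4.1]{CDN} and the minimal series. They also include, for $\sW_3$ at central charge $-2$, the continuous family of Fock modules of the singlet algebra, cf. \cite{CMY}. We know of no classification at these levels beyond rank one, even conjecturally.

\subsection{} In this paper we give the classification in type $A$, in every rank and at every positive rational shifted level. We first introduce the combinatorics in which the answer is phrased. We then state it as Theorem \ref{t:main}, and describe the proof.

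\subsection{Weights and periodic chains}\label{ss:type}

\subsubsection{} Fix coprime positive integers $p,q$, and consider the universal principal $\sW$-algebra $\sW^k(\fsl_n)$ with
\[ k+n=p/q. \]
It is convenient to tensor it with a free boson, which has no effect on $C_1$-cofiniteness. We denote the result by $\sW_n$. Its simple positive energy modules $L(x)$ are indexed by multisets $x$ of $n$ complex numbers, which we call {\em weights}. We normalize these so that the Kac table consists of the weights with entries $x_i=qr_i-ps_i$, for integers $r_1>\cdots>r_n$ and $s_1>\cdots>s_n$. Adding a constant to every entry changes only the momentum of the boson.

\subsubsection{} Call $x$ {\em integral} if its entries are integers. The {\em diagram} of such a weight is the multiset
\[ \{(r,s)\in\ZZ^2: qr-ps\in x\}. \]
We call $r$ the row and $s$ the column of a point. The diagram is invariant under translation by $(p,q)$ and has $n$ points per period. A {\em chain} is a sequence of its points which increases strictly in both coordinates.

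\begin{defn}\label{d:type} Let $\on{cov}_k(N)$ be the largest number of points in rows $0,\ldots,Np-1$ of the diagram which can be covered by $k$ chains. The {\em type} of $x$ is the partition $\lambda$ of $n$ given by
\[ \lambda_1+\cdots+\lambda_k=\lim_{N\to\infty}\on{cov}_k(N)/N. \]
\end{defn}

We show in Proposition \ref{p:reduce} that the limits exist and define a partition, whose parts are at most $\min(p,q)$. Every such partition occurs. This is a periodic version of Greene's invariant \cite{Gr}. Invariants of the same kind govern Kazhdan--Lusztig cells in affine type $A$ \cite{Sh} and the skew RSK dynamics \cite{IMS}.

\subsubsection{} An arbitrary weight is the disjoint union of its {\em integrality classes}, obtained by sorting its entries according to their images in $\CC/\ZZ$. Each class is a translate of an integral weight. Adding an integer to an integral weight only translates its diagram, so each class has a well defined type.

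\subsection{The classification}

\subsubsection{} Our main result is the following.

\begin{theo}\label{t:main} Let $x$ be a weight, and let $\lambda^1,\ldots,\lambda^g$ be the types of its integrality classes. Then $L(x)$ is $C_1$-cofinite if and only if no two of the partitions $\lambda^1,\ldots,\lambda^g$ have a part in common.
\end{theo}

\begin{ex} If $g=1$ the condition is empty, so every simple module with integral weight is $C_1$-cofinite. For $n=2$ there are no others, up to translation, in agreement with \cite{CJORY}.

For $n=3$ the remaining $C_1$-cofinite simple modules are those with two classes, of types $(2)$ and $(1)$. Explicitly, after reordering,
\[ x_1-x_2=qr-ps\ \text{ for some } 0<r<p,\ 0<s<q, \qquad x_3\notin x_1+\ZZ. \]
For $(p,q)=(3,2)$ these are singlet Fock modules.
\end{ex}

\begin{re} There are $C_1$-cofinite simple modules with $g$ classes if and only if $g\leqslant\min(p,q)$ and $g(g+1)/2\leqslant n$. They then vary in $(g-1)$-parameter families of $\sW^k(\fsl_n)$-modules. In particular, the analogue of the Arakawa--Li conjecture at shifted level $p/q$ holds exactly when $n\leqslant 2$ or $\min(p,q)=1$.
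\end{re}

\begin{re} As a by-product, for $\sW^k(\fsl_4)$ and any $p,q\geqslant 2$ we obtain a $C_1$-cofinite module with a simple submodule which is not $C_1$-cofinite, cf. Corollary \ref{c:sub}. This does not happen for the Virasoro algebra \cite{CJORY}.
\end{re}

\subsection{Theorem \ref{t:main} via extremal weights}

\subsubsection{} For the Virasoro algebra one reads off $C_1$-cofiniteness from the leading term of a singular vector. We compute no singular vectors. Instead we use that $C_1$-cofiniteness is preserved by fusion with the two fundamental degenerate fields, and we use these fields to move from one simple module to another.

\subsubsection{} In this way, any integral weight of type $\lambda$ can be brought to an {\em extremal} position, where its diagram is a union of periodic chains of sizes $\lambda_1,\lambda_2,\ldots$ lying in nested rows and columns. If $\lambda$ has $k_m$ parts equal to $m$, the extremal simple modules are indexed by the irreducible representations of
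\[ F_\lambda:=\prod_m GL_{k_m}. \]
Under this indexing, the Miura product of modules has the multiplicities of induction from $F_{\lambda'}\times F_{\lambda''}$ to $F_{\lambda'\cup\lambda''}$.

If $\lambda'$ and $\lambda''$ have no common part, the two groups coincide and the product is simple. Its $C_1$-cofiniteness then persists when we deform the relative momentum of the factors. If they have a common part, each composition factor of the product is asymptotically negligible compared with the whole. We show that this is incompatible with $C_1$-cofiniteness of any member of the family.

\subsection{Crystal operators via hypergeometric functions}

\subsubsection{} To move between simple modules we need intertwining operators between them. In Theorem \ref{t:move} we construct one for every edge in an affine crystal of periodic matrices. The argument uses the four-point function of two degenerate fields, which is of hypergeometric type, cf. \cite{FLi}. Its Mellin transform is a ratio of Gamma functions, whose poles and zeros cancel according to the bracketing rule for crystal operators. The outcome parallels Kleshchev's normal and good nodes in modular branching \cite{Kl}.

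\begin{re} Besides standard facts on vertex algebras and free fields, we use two substantial results. The first is the character formula for simple $\sW$-modules, due to Arakawa and Kashiwara--Tanisaki. The second is the description of canonical bases at level zero, due to Kashiwara, Lusztig, Schiffmann--Vasserot and Nakajima. They are stated as Theorems \ref{t:kl} and \ref{t:can}.
\end{re}

\subsubsection{} We close with a comment on other Lie types, which we do not treat. Let $u\in GL_n$ be unipotent of Jordan type $\lambda=\bigcup_i\lambda^i$, and let $s$ be a commuting semisimple element whose eigenspaces carry the types $\lambda^i$. The condition of Theorem \ref{t:main} says that $s$ is central in the reductive centralizer $F_\lambda$ of $u$. It would be interesting to know whether a criterion of this shape holds in general.

\subsection{Organization of the paper} Section \ref{s:pre} fixes notation. In Section \ref{s:growth} we prove a general estimate for the size of the target of an intertwining operator.

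Section \ref{s:deg} introduces the degenerate fields, and Section \ref{s:crys} uses them to realize the crystal operators. In Section \ref{s:ext} we study extremal weights and their characters.

We then prove Theorem \ref{t:main}, for integral weights in Section \ref{s:I} and in general in Section \ref{s:II}.

\section{Preliminaries and notation}\label{s:pre}

This section records our conventions. A reader familiar with $\sW$-algebras needs only the normalizations in Sections \ref{ss:alg} and \ref{ss:mod}, and the product $\circ$ of Section \ref{ss:prod}.

\subsection{The algebra}\label{ss:alg} For this material see \cite{FLu}, \cite[Chapter 15]{FBZ} and \cite{Ar2}.

\subsubsection{} Put $Q=p-q$. Let $\be_1,\ldots,\be_n$ be the standard basis of $\CC^n$, and $\alpha_i=\be_i-\be_{i+1}$. Let $\pi$ be the Heisenberg vertex algebra with generators
\[ J_i(z)J_j(w)\sim pq\,\delta_{ij}/(z-w)^2,\qquad 1\leqslant i,j\leqslant n. \]
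For $\gamma\in\CC^n$, write $e^\gamma$ for the highest vector of the Fock module on which $J_{i,(0)}=\gamma_i$. The corresponding vertex operators satisfy $e^\gamma(z)e^\delta(w)=(z-w)^{\gamma\cdot\delta/pq}:\!e^\gamma(z)e^\delta(w)\!:$.

\subsubsection{} Let $D$ be a symbol with $[D,J_i]=Q\,\partial J_i$, and define fields $U_d$ by
\begin{equation}\label{e:miura} (D+J_1)\cdots(D+J_n)=\sum_{d=0}^n U_d\,D^{n-d}. \end{equation}
Then $U_1,\ldots,U_n$ freely generate $\sW_n$. This makes sense for all nonzero complex $p,q$, and the graded pieces of $\sW_n\subset\pi$ form vector subbundles over the space of parameters.

The residues of the screening fields $e^{p\alpha_i}$ and $e^{-q\alpha_i}$ commute with $\sW_n$. For generic $p/q$, the algebra $\sW_n$ is the joint kernel in $\pi$ of the residues of the $e^{p\alpha_i}$. We use the conformal vector
\[ \frac1{pq}\Big(\frac12\sum_iJ_i^2+Q\sum_i(n-i)\partial J_i\Big)\in\sW_n. \]

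\subsubsection{} The {\em length} of a monomial $U_{d_1,(m_1)}\cdots U_{d_l,(m_l)}$ is $d_1+\cdots+d_l$. A commutator of modes of $U_d$ and $U_{d'}$ is a sum of monomials of length less than $d+d'$. A mode is {\em raising} if it increases conformal weight. Thus $U_{d,(m)}$ is raising if and only if $m\leqslant d-2$.

\subsection{Modules}\label{ss:mod}

\subsubsection{} By a module we mean one on which $U_{1,(0)}$ is a scalar and $L_0$ is semisimple, with finite dimensional eigenspaces and spectrum in some $h+\ZZ_{\geqslant0}$. We grade a nonzero module $M$ so that its lowest piece, the {\em top}, has degree zero. We call $M$ {\em pointed} if its top is a line.

A $C_1$-cofinite module is generated by a complement to $C_1(M)$. So, if nonzero, it has a simple quotient.

\subsubsection{} For $x\in\CC^n$, let $\pi(x)$ be the Fock module with $\gamma_i=x_i+Q(n-i)$. The Zhu algebra of $\sW_n$ acts on its top through the symmetric polynomials in $x$. Up to an additive constant, the conformal weight of the top is
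\[ h(x):=\sum_ix_i^2/2pq. \]
Write $\Delta(x)$, $L(x)$ and $\nabla(x)$ for the Verma module, simple module and dual Verma module with this top. They depend only on the multiset underlying $x$. There are maps $\Delta(x)\to\pi(x)\to\nabla(x)$ which are bijective on tops. The vacuum module has weight $\{(q-p)i:0\leqslant i<n\}$.

\subsubsection{}\label{sss:transpose} Exchanging $p$ with $q$ and $J_i$ with $-J_i$ preserves $\sW_n$. It sends $x$ to $-x$, and exchanges the rows and columns of diagrams. We call this symmetry {\em transposition}.

\subsection{Twists, products and duals}\label{ss:prod}

\subsubsection{} For $c\in\CC$, the substitution $J_i(z)\mapsto J_i(z)+c/z$ defines a twist $M[c]$ of any module. It changes only the momentum of the boson $U_1$, so it preserves $C_1$-cofiniteness and annihilators. It adds $c$ to each entry of a weight.

\subsubsection{} If $n=a+b$, splitting \eqref{e:miura} after its $a$th factor gives an embedding $\sW_n\subset\sW_a\otimes\sW_b$. For modules $M$ and $N$ over the two factors, define the $\sW_n$-module
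\[ M\circ N:=M[Qb]\otimes N. \]
This product is exact and associative, and $\pi(x)\circ\pi(x')=\pi(x,x')$. In particular, the top weight of a product of pointed modules is the union of their top weights.

\subsubsection{} Write $M^\vee$ for the contragredient of $M$. The automorphism $J_i\mapsto-J_{n+1-i}$ sends \eqref{e:miura} to its formal adjoint, up to sign, and so preserves $\sW_n$. Let $M^\sigma$ be the pullback of $M$ along it, twisted by $Q(n-1)$. From the formulas for the free fields one has
\[ (M\circ N)^\vee\simeq M^\vee\circ N^\vee,\qquad (M\circ N)^\sigma\simeq N^\sigma\circ M^\sigma,\qquad L(x)^\vee\simeq L(x)^\sigma\simeq L(-x). \]
Since $\sigma$ preserves $C_1$-cofiniteness, a {\em simple} module is $C_1$-cofinite if and only if its contragredient is. The exact duality $\mathbf DM:=(M^\vee)^\sigma$ fixes each $L(x)$ and reverses the order of products.

\subsection{Intertwining operators} We write $K\times L\to N$ for an intertwining operator of type $\binom{N}{K\,L}$. Its {\em image} is the submodule of $N$ spanned by its coefficients, and it is {\em surjective} if this is all of $N$.

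Operators $K\times L\to N$ correspond bijectively to operators $L\times K\to N$, and to operators $K\times N^\vee\to L^\vee$ \cite{FHL}, \cite{HLZ}. By changing the momenta of the boson, they also correspond to operators $K[c]\times L[c']\to N[c+c']$. Finally, the tensor product of intertwining operators for $\sW_a$ and $\sW_b$ is an intertwining operator for $\sW_{a+b}$.

\subsection{Characters}

\subsubsection{} Write $[M]$ for the formal sum of the composition factors of $M$. It is determined by the traces of all degree zero products of modes on the graded pieces of $M$. For $\Delta(x)$ and $\pi(x)$ these traces are polynomial in $x$, and for very general $x$ the two modules are isomorphic. Hence $[\Delta(x)]=[\pi(x)]$. It follows that $\circ$ induces a commutative product on classes, with
\begin{equation}\label{e:vermaprod} [\Delta(x)]\cdot[\Delta(x')]=[\Delta(x\sqcup x')]. \end{equation}

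\subsubsection{} Let $x$ be integral. Its {\em row content} $\mathbf d=(d_0,\ldots,d_{p-1})$ lists the numbers of points in rows $0,\ldots,p-1$ of its diagram. Its {\em column content} $\mathbf d'$ is defined likewise. A {\em block} consists of the integral weights with given contents and given sum of entries.

Number the points of the diagram periodically by $\ZZ$ in order of their rows, giving those in rows $0,\ldots,p-1$ the labels $1,\ldots,n$. Do the same for columns. Comparing the two numberings gives an element of the extended affine symmetric group, well defined up to the Young subgroups $S_{\mathbf d}$ and $S_{\mathbf d'}$. Let $w_x$ be the longest element of this double coset.

\begin{theo}[{\cite[\S\S7.5--7.7]{Ar1}, \cite{KT}}]\label{t:kl} If $x$ is integral, all composition factors $L(x')$ of $\Delta(x)$ have $x'$ in the block of $x$, and
\[ [\Delta(x):L(x')]=P_{w_x,w_{x'}}(1), \]
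where $P$ denotes the Kazhdan--Lusztig polynomial. For general $x$, the multiplicities are the products of those for its integrality classes.
\end{theo}

This formula was conjectured by de Vos--van Driel \cite{dVvD}. To compare with the cited papers, use the affine weight of shifted level $p/q$ whose $\rho$-shifted finite part is $x/q$. Its integral Weyl group is a product of affine symmetric groups, one for each class. For integral $x$, two points share a row exactly when the corresponding root is singular, and share a column exactly when it is a finite root.

Combining the theorem with \eqref{e:vermaprod}, we obtain the following.

\begin{cor}\label{c:factor} If $x^1,\ldots,x^g$ are the integrality classes of $x$, in any order, then $L(x)\simeq L(x^1)\circ\cdots\circ L(x^g)$.
\end{cor}

\section{Intertwining operators and growth}\label{s:growth}

The aim of this section is the following estimate. Its first assertion is due to Nahm and Miyamoto \cite{Nah}, \cite{Mi}, and will be used throughout. The second is needed only in Section \ref{s:II}.

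\subsection{The estimate}

\begin{pro}\label{p:growth} Let $K\times L\to N$ be a surjective intertwining operator, with $K$ and $L$ both $C_1$-cofinite. Then $N$ is $C_1$-cofinite. Moreover, there are constants $A$ and $c$ such that
\[ \dim N_{\leqslant i}\leqslant A\cdot\dim L_{\leqslant i+c}\qquad\text{for all }i. \]
\end{pro}

\subsubsection{} We use a version of Li's increasing filtration \cite{Li}. Choose a graded complement $K^\circ$ to $C_1(K)$. In this section, a {\em word} is a product $X=a^1_{(-m_1)}\cdots a^l_{(-m_l)}$ with all $m_j\geqslant1$ and all $a^j$ homogeneous of positive weight. Put $|X|=\sum_j\on{wt}a^j$. Let $F_\ell K$ be the span of the vectors $Xu$, where $u\in K^\circ$ is homogeneous and $|X|+\deg u\leqslant\ell$.

\begin{lem}\label{l:li} We have $K_\ell\subset F_\ell K$, and $a_{(j)}F_\ell K\subset F_{\ell+\on{wt}a-1}K$ for $j\geqslant0$.
\end{lem}

\begin{proof} The first claim follows from $K=K^\circ+C_1(K)$ by induction on $\ell$. It implies the second claim for vectors in $K^\circ$. For general $Xu$, induct on the number of factors of $X$, using
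\[ a_{(j)}b_{(-m)}=b_{(-m)}a_{(j)}+\sum_{i\geqslant0}\binom ji(a_{(i)}b)_{(j-m-i)} \]
and $\on{wt}(a_{(i)}b)<\on{wt}a+\on{wt}b$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:growth}] Define $L^\circ$ and $F_\ell L$ similarly. Fix $i$. For $k\in K$ and $l\in L$, let $Y(k,l)\in N_{\leqslant i}=N/N_{>i}$ be the value of the intertwining operator at $z=1$. The span of these vectors is stable under $L_0$, hence graded, and so is all of $N_{\leqslant i}$ by surjectivity.

Words act on $N/N_{>i}$. For $m\geqslant1$ the Jacobi identity gives
\begin{align}
\label{e:j1} a_{(-m)}Y(k,l)&=Y(k,a_{(-m)}l)+\sum_{j\geqslant0}\binom{-m}jY(a_{(j)}k,l),\\
\label{e:j2} Y(a_{(-m)}k,l)&=\sum_{j\geqslant0}\binom{m+j-1}j\Big(a_{(-m-j)}Y(k,l)-(-1)^mY(k,a_{(j)}l)\Big).
\end{align}
Let $G_\ell$ be the span of the vectors $X\,Y(k,l)$ with $k\in F_{\ell'}K$, $l\in F_{\ell''}L$ and $|X|+\ell'+\ell''\leqslant\ell$. By Lemma \ref{l:li}, the terms of \eqref{e:j1} and \eqref{e:j2} containing a mode $a_{(j)}$, $j\geqslant 0$, vanish in the associated graded space. Hence that space is spanned by the classes of
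\[ X\,Y(u,u'),\qquad u\in K^\circ,\ u'\in L^\circ. \]
In particular, $(N/C_1(N))_{\leqslant i}$ has dimension at most $\dim K^\circ\cdot\dim L^\circ$. Since $i$ is arbitrary, $N$ is $C_1$-cofinite.

A word which raises degrees by more than $i$ acts by zero, and may be discarded. For the remaining words, \eqref{e:j1} shows that $X\,Y(u,u')$ has the same class as $Y(u,Xu')$. Therefore $N_{\leqslant i}$ is spanned by $Y(K^\circ,L_{\leqslant i+c})$, where $c$ is the largest degree occurring in $L^\circ$.
\end{proof}

\section{The degenerate fields}\label{s:deg}

In this section we establish the basic properties of the fundamental degenerate fields. These are familiar for generic parameters. We need them without any genericity assumption, and so give direct proofs.

\subsection{Null vectors}

\subsubsection{} Put $\psi=e^{q\be_1}$ and $\psi^*=e^{-q\be_n}$. Inside the corresponding Fock modules, consider
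\[ \Phi:=\sW_n\cdot\psi,\qquad \Phi^*:=\sW_n\cdot\psi^*,\qquad \widetilde\Phi:=\sW_n\cdot e^{-p\be_1}. \]
The last two are obtained from $\Phi$ by the automorphism $J_i\mapsto-J_{n+1-i}$ and by transposition. So, what we prove for $\Phi$ has counterparts for them.

Let $U'_d$ be the coefficients of $(D+J_2)\cdots(D+J_n)$, so that $U_d=U'_d+J_1U'_{d-1}+Q\,\partial U'_{d-1}$. Put $\psi_d=U'_{d-1,(-1)}\psi$. Then $\psi_1=\psi$ and $\psi_{n+1}=0$. Using $p\,\partial\psi=J_{1,(-1)}\psi$ and $q+Q=p$, we find
\begin{equation}\label{e:null} U_{d,(m)}\psi=0\ \ (m\geqslant1),\qquad U_{d,(0)}\psi=q\,\psi_d,\qquad U_{d,(-1)}\psi=\psi_{d+1}+p\,\partial\psi_d. \end{equation}

\subsubsection{} Let $F_\ell\Phi$ be the span of the vectors $X\partial^j\psi$, where $j\geqslant0$ and $X$ is a monomial of length at most $\ell$ in the modes $U_{d,(m)}$, $m<0$.

\begin{lem}\label{l:phi} For $m\geqslant0$ we have $U_{d,(m)}F_\ell\Phi\subset F_{\ell+d-1}\Phi$. The filtration is exhaustive, and $\Phi$ is $C_1$-cofinite.
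\end{lem}

\begin{proof} By \eqref{e:null},
\[ \psi_d=\sum_{0\leqslant i<d}(-p\,\partial)^{d-1-i}U_{i,(-1)}\psi\in F_{d-1}\Phi. \]
For $m\geqslant0$, the vector $U_{d,(m)}\partial^j\psi$ is a multiple of a derivative of $\psi_d$. This proves the first claim for $\ell=0$. The general case follows by induction on $\ell+d$, since commutators lower length. Hence $\bigcup_\ell F_\ell\Phi$ is a submodule, and equals $\Phi$.

Finally, $\psi_{n+1}=0$ shows that $\partial^n\psi\in C_1(\Phi)$. As $C_1(\Phi)$ is stable under $\partial$, the vectors $\psi,\ldots,\partial^{n-1}\psi$ span $\Phi/C_1(\Phi)$.
\end{proof}

\subsection{Fusion with highest weight modules}

\subsubsection{}\label{sss:ward} Let $v$ span the top of $\Delta(x)$, and filter $\Delta(x)$ by the length of monomials in raising modes. A mode of $U_d$ which is not raising increases this filtration by at most $d-1$.

Consider an intertwining operator $\Phi\times\Delta(x)\to\nabla(x')$, and let $v'$ be the functional on $\nabla(x')$ which projects to the top. The operator is determined by the functions
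\[ B(\phi,u):=w^{\deg\phi+\deg u}\langle v',\phi(w)u\rangle. \]
We call $B(\psi,v)$ its {\em top coefficient}. Let $f(t)$ be a rational function, regular away from $0$ and $w$, which is $O(t^{d-2})$ at infinity. Since $v'$ kills the images of raising modes, the residues of $f(t)\langle v',U_d(t)\phi(w)u\rangle$ at $0$ and $w$ sum to zero. This yields a recursion for the functions $B$, as follows.
\begin{enumerate}
\item For $m\leqslant d-2$, the choice $f=t^m$ expresses $B(\phi,U_{d,(m)}u)$ through terms of lower total filtration.
\item For $m\geqslant1$, the choice $f=t^{d-1}(t-w)^{-m}$ expresses $B(U_{d,(-m)}\phi,u)$ through terms of lower total filtration, and terms of the same filtration whose first argument has lower degree.
\item With $\theta=w\partial_w$, we have $B(\partial^j\psi,v)=\theta(\theta-1)\cdots(\theta-j+1)B(\psi,v)$.
\end{enumerate}
Because of the power of $w$ in the definition of $B$, the coefficients in (1) and (2) are constants. Thus
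\begin{equation}\label{e:b} B(\phi,u)=b_{\phi,u}(\theta)\,B(\psi,v), \end{equation}
for polynomials $b_{\phi,u}$ which do not depend on $x'$ or on the intertwining operator.

\begin{pro}\label{p:fusion} A nonzero intertwining operator $\Phi\times\Delta(x)\to\nabla(x')$ exists if and only if $x'$ is obtained from $x$ by replacing an entry $y$ with $y+q$. It is then a multiple of a unique operator $I_y$ with top coefficient $w^{\zeta(y)}$, where
\[ \zeta(y):=(y+Q(n-1))/p. \]
\end{pro}

\begin{proof} To construct $I_y$, order $x$ so that $y$ comes first. Then compose the vertex operator $\Phi\times\pi(x)\to\pi(x')$ with the maps $\Delta(x)\to\pi(x)$ and $\pi(x')\to\nabla(x')$.

Conversely, by \eqref{e:b} an intertwining operator is determined by its top coefficient. For a nonzero one, we may therefore write $\langle v',\psi_d(w)v\rangle=c_dw^{\zeta+1-d}$ with $c_1=1$. Let $u_d(x)$ be the eigenvalue of $U_{d,(d-1)}$ on $v$. Taking matrix coefficients in \eqref{e:null} gives
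\[ u_d(x')-u_d(x)=q\,c_d,\qquad c_{d+1}=u_d(x)-\big(p\zeta-Q(d-1)\big)c_d. \]
So $\zeta$ determines $x'$, and $c_{n+1}=0$ is an equation of degree $n$ for $\zeta$ with constant leading coefficient. The numbers $\zeta(x_1),\ldots,\zeta(x_n)$ are solutions. For generic $x$ they are distinct, so by continuity they are the only solutions for every $x$.
\end{proof}

\subsubsection{} We will apply this to modules which need not be cyclic. For a module $N$, let $\on{gen}(N)$ be the set of weights $x$ with $\on{Hom}(N,\nabla(x))\neq0$. These are the characters of the Zhu algebra occurring in the quotient of $N$ by the images of all raising modes. Refining the filtration of $N$ by the submodules generated by the $N_{\leqslant j}$, we see that $N$ has an ascending filtration whose quotients are highest weight modules with weights in $\on{gen}(N)$.

\begin{cor}\label{c:gen} If $\Phi\times N\to N'$ is surjective, then each weight in $\on{gen}(N')$ is obtained from a weight in $\on{gen}(N)$ by adding $q$ to one entry.
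\end{cor}

\begin{proof} Compose with a nonzero map $N'\to\nabla(x')$. Restrict to the first step of the filtration of $N$ on which the result is nonzero, and apply Proposition \ref{p:fusion}.
\end{proof}

\subsection{Paths}

\begin{defn} A {\em step} from a pointed module $M$ to a pointed module $M'$ is either a homomorphism which is nonzero on tops, or an intertwining operator $\Phi\times M\to M'$ or $\widetilde\Phi\times M\to M'$ with nonzero top coefficient. We write $M\pth M'$ if there is a finite sequence of steps from $M$ to $M'$.
\end{defn}

\begin{lem}\label{l:path} Suppose that $M\pth M'$.
\begin{enumerate}
\item If $M$ is $C_1$-cofinite and $M'$ is simple, then $M'$ is $C_1$-cofinite.
\item We have $M[c]\pth M'[c]$ for all $c$, and $M\circ Z\pth M'\circ Z$ for any pointed module $Z$.
\end{enumerate}
\end{lem}

\begin{proof} By Proposition \ref{p:growth} and Lemma \ref{l:phi}, each step preserves the property that the top lies in a $C_1$-cofinite submodule. This gives (1).

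The first claim of (2) is clear. For the second, suppose $M$ and $Z$ are modules for $\sW_a$ and $\sW_b$. The module $\Phi$ for $\sW_{a+b}$ is the submodule of $\Phi\otimes\sW_b$ generated by $\psi\otimes1$, and similarly for $\widetilde\Phi$. So we may tensor each step with the action of $\sW_b$ on $Z$, and restrict.
\end{proof}

\section{Crystal operators}\label{s:crys}

In this section we give a sufficient condition for $I_y$ to descend to the simple modules. Later sections use only Definition \ref{d:move} and Theorem \ref{t:move}.

\subsection{Statement}

\subsubsection{} Suppose that $p\geqslant2$. For a weight $x$ and $y\in\CC$, put
\[ \varepsilon_x(y):=\#\{j:y-x_j\in p\ZZ_{\geqslant0}\}-\#\{j:y+q-x_j\in p\ZZ_{>0}\}. \]
We order each coset of $p\ZZ$ by real parts. Call $y$ a {\em record} of $x$ if $\varepsilon_x(y)>\varepsilon_x(y')$ for all $y'<y$ in $y+p\ZZ$. A record is an entry of $x$, and satisfies $\varepsilon_x(y)>0$.

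\begin{defn}\label{d:move} A {\em row move} replaces by $y+q$ an entry $y$ of $x$ which is the largest record in $y+p\ZZ$. For $q\geqslant2$, {\em column moves} are defined by transposition; they subtract $p$ from an entry. There are no row moves if $p=1$, and no column moves if $q=1$.
\end{defn}

For integral weights, this is the usual crystal operator on periodic matrices. Namely, pair points of row $r+1$ with points of row $r$ in strictly smaller columns, by the bracketing rule. Among the unpaired points of row $r$, take one in the smallest column, and move it and its translates to the next row.

\begin{ex}\label{ex:empty} If row $r+1$ is empty, all the points of row $r$ can be transferred to it by successive row moves.
\end{ex}

\begin{theo}\label{t:move} If $x'$ is obtained from $x$ by a row or column move, there is a step from $L(x)$ to $L(x')$. Moreover, $L(x)$ is $C_1$-cofinite if and only if $L(x')$ is.
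\end{theo}

We will deduce this from the following.

\begin{pro}\label{p:record} If $y$ is a record of $x$, then $I_y$ vanishes on $\Phi\times\rad\Delta(x)$.
\end{pro}

\begin{proof}[Proof of Theorem \ref{t:move}] By transposition, we may assume that the move is a row move at $y$. The adjoint of $I_y$ is a nonzero operator $\Phi\times\Delta(-x')\to\nabla(-x)$, and hence a multiple of $I_{-y-q}$. For $y'\in y+p\ZZ$, the difference $\varepsilon_{-x'}(-y'-q)-\varepsilon_{x'}(y')$ is independent of $y'$. Moreover,
\[ \varepsilon_{x'}(y)=\varepsilon_x(y)-1,\qquad \varepsilon_{x'}(y')=\varepsilon_x(y')-2\leqslant\varepsilon_x(y)-2\quad\text{for }y'>y. \]
Thus $-y-q$ is a record of $-x'$. Applying Proposition \ref{p:record} to $I_y$ and to its adjoint, we see that $I_y$ induces an operator $\Phi\times L(x)\to L(x')$, which is the desired step. Its adjoint is a step from $L(x')^\vee$ to $L(x)^\vee$. The last assertion now follows from Lemma \ref{l:path}(1).
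\end{proof}

\subsection{A four-point function}

\subsubsection{} We turn to Proposition \ref{p:record}. For the moment let $p,q$ be complex parameters, and put $\alpha=1-q/p$. For real numbers $w=t_0<t_n=z$, consider the screened product
\begin{equation}\label{e:R} R(\phi^*,\phi;z,w):=\frac1{\Gamma(\alpha)^n}\int_{t_0<t_1<\cdots<t_n}\phi^*(z)\,e^{-q\alpha_{n-1}}(t_{n-1})\cdots e^{-q\alpha_1}(t_1)\,\phi(w)\,dt_1\cdots dt_{n-1}, \end{equation}
where $\phi\in\Phi$ and $\phi^*\in\Phi^*$. Its total charge is zero. For $\phi=\psi$ and $\phi^*=\psi^*$, the integrand is $\prod_{i=1}^n(t_i-t_{i-1})^{\alpha-1}$ times a normally ordered exponential. For other vectors there are in addition poles of bounded order, so the integral converges when $\on{Re}\alpha$ is large.

For $u\in\Delta(x)$ and $0<w<1$, let $G(\phi^*,\phi,u)$ be $w^{\deg\phi+\deg u}$ times the top component of $R(\phi^*,\phi;1,w)$ applied to the image of $u$ in $\pi(x)$. We abbreviate $G_u=G(\psi^*,\psi,u)$. When varying the parameters, we regard $u$ as a fixed combination of monomials applied to $v$.

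\subsubsection{} Substitute $t_i-t_{i-1}=(1-w)\tau_i$. The distribution $\prod_i\tau_i^{\alpha-1}/\Gamma(\alpha)^n$ on the simplex is entire in $\alpha$. Hence $G_u$ extends holomorphically to all $x$ and all nonzero $p,q$. It is equal to $(1-w)^{n\alpha-1}$ times a function of $w$ which is analytic on $(0,1]$.

\begin{lem}\label{l:vanish} If $u\in\rad\Delta(x)$, then $G_u=0$.
\end{lem}

\begin{proof} Taylor expansion of the normally ordered exponential gives
\[ R(\psi^*,\psi;z,w)=\sum_{N\geqslant0}(z-w)^{n\alpha-1+N}\,a_N(z), \]
where $a_N\in\pi$ has weight $N$ and is holomorphic in the parameters. We claim that $a_N\in\sW_n$.

By Section \ref{ss:alg}, it suffices to show, for generic parameters with $\on{Re}\alpha$ large, that the residue of $e^{p\alpha_i}(t)$ commutes with $R(\psi^*,\psi;z,w)$. The only factor of the integrand with which this field has a singular operator product is $e^{-q\alpha_i}(t_i)$. There the pole is double, and its residue is a multiple of $\partial e^{Q\alpha_i}(t_i)$. The integral of this total derivative vanishes, as there are no boundary terms for large $\on{Re}\alpha$. This proves the claim.

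The modes of $a_N$ therefore preserve $\rad\Delta(x)$, which has no top component. So the expansion of $G_u$ at $w=1$ vanishes.
\end{proof}

\begin{lem}\label{l:diff} For homogeneous $u$, there is a differential operator $P_u\in\CC[w,(1-w)^{-1}][\theta]$ with
\[ G_u=P_uG_v,\qquad P_u|_{w=0}=b_{\psi,u}(\theta). \]
\end{lem}

\begin{proof} First suppose $\on{Re}\alpha$ is large. The screening fields contribute only total derivatives to the Ward identities. So these hold as in Section \ref{sss:ward}, with an additional residue at $t=1$, where $f$ may now have a pole. We run the same recursion for $G(\phi^*,\phi,u)$, inducting on the total filtration of the three arguments and then on $\deg\phi^*+\deg\phi$.

In steps (1) and (2), the new residue applies modes $U_{d,(j)}$, $j\geqslant0$, to $\phi^*$, and so lowers the total filtration. Its coefficients lie in $\CC[w,(1-w)^{-1}]$. They are divisible by $w^{d-1-m}$ in step (1) and by $w^m$ in step (2), and in particular vanish at $w=0$.

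To remove a mode $U_{d,(-m)}$, $m\geqslant 1$, from $\phi^*$, use $f=t^{d-1}(t-1)^{-m}$. The residue at $0$ involves only modes which are not raising, so it lowers the filtration and has coefficients polynomial in $w$. The residue at $w$ contributes the terms $G(\phi^*,U_{d,(j)}\phi,u)$, $j\geqslant0$, with coefficients $w^{j+1-d}f^{(j)}(w)/j!$. These lie in $\CC[w,(1-w)^{-1}]$ as well. Finally, by homogeneity in $(z,w)$, the function $G(\partial^i\psi^*,\partial^j\psi,v)$ is obtained from $G_v$ by applying a polynomial in $\theta$.

This produces $P_u$. Starting from $\phi^*=\psi^*$ and setting $w=0$ deletes exactly the residues at $t=1$. What remains is the recursion defining $b_{\psi,u}$.

The procedure is finite, and its coefficients are polynomial in $x$, $p^{\pm1}$ and $q^{\pm1}$. So the identity $G_u=P_uG_v$ extends to all parameters by analytic continuation.
\end{proof}

\subsubsection{} We now return to coprime positive integers $p,q$, with $p\geqslant2$.

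\begin{lem}\label{l:log} We have $G_v=\sum_yw^{\zeta(y)}\,T_y(\log w)$, where $T_y$ is a polynomial of degree exactly $\varepsilon_x(y)-1$ if $\varepsilon_x(y)>0$, and is zero otherwise.
\end{lem}

\begin{proof} With $\gamma_i=x_i+Q(n-i)$, the integrand of $G_v$ is
\[ \Gamma(\alpha)^{-n}\prod_i(t_i-t_{i-1})^{\alpha-1}(t_{i-1}/t_i)^{\gamma_i/p}. \]
In the variables $t_{i-1}/t_i$, its Mellin transform is a product of Beta integrals. Namely, in the region of convergence,
\begin{equation}\label{e:mellin} \int_0^1G_v(w)\,w^{-\zeta}\,\frac{dw}w=\prod_{j=1}^n\frac{\Gamma(\zeta(x_j)-\zeta)}{\Gamma(\zeta(x_j)+\alpha-\zeta)}. \end{equation}
By Mellin inversion, $G_v$ is the integral of $w^\zeta/2\pi i$ times \eqref{e:mellin} along a loop, beginning and ending at $+\infty$, which encloses all the poles. The ratio of Gamma functions has polynomial growth along the loop. So for $0<w<1$ this integral converges and is holomorphic in the parameters, and the formula holds for all of them.

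Since $\alpha=1-q/p$, the order of the pole of \eqref{e:mellin} at $\zeta(y)$ is $\varepsilon_x(y)$. The lemma follows by summing residues.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:record}] Let $u\in\rad\Delta(x)$ be homogeneous, and put $\epsilon=\varepsilon_x(y)$. By Lemmas \ref{l:vanish} and \ref{l:diff}, $P_uG_v=0$. Consider the coefficient of $w^{\zeta(y)}(\log w)^{\epsilon-1}$ in this equation.

The operator $P_u$ changes exponents of $w$ by nonnegative integers, and does not increase the degree in $\log w$. As $y$ is a record, Lemma \ref{l:log} shows that the terms of $G_v$ indexed by $y'<y$ do not contribute. Our coefficient is therefore $b_{\psi,u}(\zeta(y))$ times the leading coefficient of $T_y$. Hence $b_{\psi,u}(\zeta(y))=0$.

By \eqref{e:b}, $\langle v',\psi(w)u\rangle=0$ for the operator $I_y$ and all $u$ in the radical. By Lemma \ref{l:phi} and the formula for normally ordered products, the same holds with $\psi$ replaced by any $\phi\in\Phi$. So the image of $\Phi\times\rad\Delta(x)$ is a submodule of $\nabla(x')$ with no top component, and is zero.
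\end{proof}

\section{Extremal weights}\label{s:ext}

In this section we find a normal form for integral weights under row and column moves, and compute the characters of the corresponding simple modules. Both follow from the theory of canonical bases at level zero.

\subsection{Standard chains}

\subsubsection{} Let $1\leqslant m\leqslant\min(p,q)$. Enumerate $\{0,\ldots,m-1\}+p\ZZ$ increasingly as $(r_i)_{i\in\ZZ}$, and $\{0,\ldots,m-1\}+q\ZZ$ as $(s_i)_{i\in\ZZ}$, with $r_0=s_0=0$. For $j\in\ZZ$, let $c_m(j)$ be the weight for $\sW_m$ whose diagram is the chain $\{(r_{i+j},s_i):i\in\ZZ\}$, and put
\[ C_m(j):=L(c_m(j)). \]
These are minimal series representations, and $C_m(0)$ is the simple quotient of the vacuum module. The sum of the entries of $c_m(j)$ increases by $pq$ when $j$ increases by one. Summation by parts gives
\begin{equation}\label{e:convex} h(c_m(j+1))-2h(c_m(j))+h(c_m(j-1))=\sum_{i=1}^m(r_{i+j+1}-r_{i+j})(s_{i+1}-s_i)>0. \end{equation}

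\subsubsection{} Let $\lambda$ be a partition of $n$ with parts at most $\min(p,q)$. A weight of the group $F_\lambda$ is a tuple of integers $\mathbf j=(j_a)$ indexed by the parts of $\lambda$. Put
\[ x_\lambda(\mathbf j):=\bigsqcup_ac_{\lambda_a}(j_a). \]
For a dominant weight $\nu$, let $V_\nu$ be the irreducible representation of $F_\lambda$ with highest weight $\nu$, let $\chi_\nu$ be its character, and put $L_\lambda(\nu):=L(x_\lambda(\nu))$.

\subsection{Canonical bases}

\subsubsection{} Fix $N>\max(n,p,q)$. The affine quantum Schur algebra of $\widehat{\mathfrak{gl}}_N$ in degree $n$ has a standard basis $\mathsf e_A$ and a canonical basis $\mathsf b_A$. Both are indexed by diagrams $A$ of period $(N,N)$ with $n$ points per period. When the quantum parameter is set to one, $\mathsf b_A=\sum_BP_{w_B,w_A}(1)\,\mathsf e_B$.

We regard an integral weight as such a diagram, by inserting $N-p$ empty rows and $N-q$ empty columns at the end of each period. This does not change $w_x$.

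\subsubsection{} Row moves define an $\widehat{\fsl}_N$-crystal on these diagrams, and hence an action of the affine Weyl group. A diagram is {\em row extremal} if every element of its orbit lies at an end of each of its strings. We define {\em column extremal} diagrams by transposition.

For a partition $\lambda$ of $n$, let $M_\lambda$ be the tensor product of the level zero fundamental modules $V(\varpi_{\lambda_a})$ of the quantum affine algebra. Write $u_\lambda$ for the tensor product of their extremal generators, and $z_a$ for the loop automorphism of the $a$th factor.

\begin{theo}\label{t:can} Each $\mathsf b_A$ is the image of a unique canonical basis element $\dot{\mathsf b}_A$ of the modified quantum affine algebra. Suppose that the column content of $A$ is the transposed partition $\lambda^t$.
\begin{enumerate}
\item The vector $\dot{\mathsf b}_Au_\lambda\in M_\lambda$ is nonzero if and only if $A$ is column extremal.
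\item The column extremal $A$ whose row content is also $\lambda^t$ are in bijection with the dominant weights $\nu$ of $F_\lambda$, via $\dot{\mathsf b}_Au_\lambda=\chi_\nu(z)u_\lambda$.
\end{enumerate}
\end{theo}

This theorem is assembled from the literature as follows. As $N>n$, every diagram is aperiodic, so the first sentence is \cite[Theorem 8.2]{Lu} together with \cite[Proposition 3.3 and Theorem 4.1]{SV}. By \cite[Theorem 3.1 and Proposition 3.2]{SV}, the Kashiwara operators on the $\dot{\mathsf b}_A$ are the row moves. Transposition of diagrams corresponds to Kashiwara's $*$ composed with the Chevalley involution. So $A$ is column extremal exactly when $\dot{\mathsf b}_A^*$ is extremal, i.e. when $\dot{\mathsf b}_A$ survives in the extremal weight module \cite[Proposition 8.2.2]{Ka}. Finally, this module embeds in $M_\lambda$, and its global basis vectors of classical weight $\lambda^t$ go to the vectors $\chi_\nu(z)u_\lambda$, by \cite[Theorem 1]{Nak}; see also \cite{BN}.

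\subsection{Products of chains}

\begin{theo}\label{t:schur} For any weight $\mathbf j$ of $F_\lambda$,
\[ \prod_a[C_{\lambda_a}(j_a)]=\sum_\nu\dim V_\nu(\mathbf j)\cdot[L_\lambda(\nu)], \]
where $V_\nu(\mathbf j)$ denotes the weight space.
\end{theo}

\begin{proof} Set the quantum parameter to one. Then $M_\lambda$ becomes $\bigotimes_a\Lambda^{\lambda_a}(\CC^N)[z_a^{\pm1}]$, where the loop automorphism of the $a$th factor is $(-1)^{\lambda_a-1}$ times its loop variable. This is a subquotient of the tensor space $\CC^N[z^{\pm1}]^{\otimes n}$.

Let $\mathsf X(z)$ be an $N\times N$ matrix of two-sided Laurent series with indeterminate coefficients. Monomials $\mathsf X^A$ of degree $n$ in these coefficients are indexed by diagrams, and the Schur algebra acts on tensor space by the rule $\mathsf X(z)^{\otimes n}=\sum_A\mathsf X^A\mathsf e_A$. So, if both contents of $A$ are $\lambda^t$, then $\mathsf e_A$ multiplies $u_\lambda$ by the coefficient of $\mathsf X^A$ in
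\begin{equation}\label{e:minors} \prod_a\det{}_{\lambda_a}\mathsf X\big((-1)^{\lambda_a-1}z_a\big). \end{equation}
Here $\det_m$ denotes the leading principal minor of size $m$.

By \eqref{e:vermaprod}, we may identify $[\Delta(x)]$ with the monomial $\mathsf X^x$. The element $w_{c_m(j)}$ has length zero. So by Theorem \ref{t:kl}, $[C_m(j)]=\sum_x(-1)^{\ell(w_x)}[\Delta(x)]$, where $x$ runs over the block of $c_m(j)$. An affine permutation of size $m$ and shift $j$ has sign $(-1)^{(m-1)j}$ times that of its underlying finite permutation. Hence, after possibly inverting $z$, the class $[C_m(j)]$ is the coefficient of $z^j$ in $\det_m\mathsf X((-1)^{m-1}z)$.

Write $[E(\mathbf j)]$ for the left hand side of the theorem. We have shown that it is the coefficient of $z^{\mathbf j}$ in \eqref{e:minors}. Applying Theorem \ref{t:kl} again, for any $x'$ with both contents $\lambda^t$ we obtain
\[ \mathsf b_{x'}u_\lambda=\sum_{\mathbf j}[E(\mathbf j):L(x')]\,z^{\mathbf j}u_\lambda. \]
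By Theorem \ref{t:can}, there are therefore weights $x'(\nu)$ with $[E(\mathbf j)]=\sum_\nu\dim V_\nu(\mathbf j)[L(x'(\nu))]$.

It remains to identify these weights. Let $\mathbf j$ be dominant. The top weight $x_\lambda(\mathbf j)$ of $E(\mathbf j)$ equals $x'(\nu)$ for some $\nu$ with $V_\nu(\mathbf j)\neq0$. Since $L(x'(\nu))$ also occurs in $E(\nu)$, we have $h(x_\lambda(\mathbf j))\geqslant h(x_\lambda(\nu))$. By the strict convexity \eqref{e:convex}, this forces $\nu=\mathbf j$.
\end{proof}

By the Weyl character formula, the theorem is equivalent to
\begin{equation}\label{e:jt} [L_\lambda(\nu)]=\prod_m\det\big([C_m(\nu_a-a+b)]\big)_{a,b}, \end{equation}
where in the $m$th factor $a$ and $b$ run over the indices of the parts equal to $m$. Multiplying two such expressions and applying the theorem once more gives the following.

\begin{cor}\label{c:branch} Let $\lambda=\lambda'\cup\lambda''$. Every composition factor of $L_{\lambda'}(\nu')\circ L_{\lambda''}(\nu'')$ is of the form $L_\lambda(\nu)$, and its multiplicity is that of $V_{\nu'}\boxtimes V_{\nu''}$ in the restriction of $V_\nu$ to $F_{\lambda'}\times F_{\lambda''}$. In particular, the product is simple if $\lambda'$ and $\lambda''$ have no common part.
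\end{cor}

\subsubsection{} We also need one statement about submodules. For a weight $c$, write $c^k$ for the union of $k$ copies of $c$.

\begin{pro}\label{p:top} Let $c=c_m(j)$ and $C=L(c)$. The top of $C^{\circ k}$ generates a copy of $L(c^k)$. For $k\geqslant2$, there is a surjection $L(c^{k-1})\circ C\to L(c^k)$.
\end{pro}

\begin{proof} We induct on $k$, the case $k=1$ being trivial. Let $K$ be the submodule generated by the top. By induction, it lies in both $P:=L(c^{k-1})\circ C$ and $C\circ L(c^{k-1})\simeq\mathbf DP$. Dualizing the second inclusion gives a surjection $P\to\mathbf DK$.

The top of $\mathbf DK$ generates its simple socle, so the composite $K\to P\to\mathbf DK$ kills $\rad K$. Consequently each composition factor of $\rad K$ occurs at least twice in $P$, once in the kernel of this surjection and once in $\mathbf DK$. But $P$ is multiplicity free, by Corollary \ref{c:branch} and the branching rule for $GL_{k-1}\times GL_1\subset GL_k$. Hence $\rad K=0$, and both claims follow.
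\end{proof}

\subsection{Reduction to extremal weights}

\begin{pro}\label{p:reduce} Every integral weight $x$ is connected to some $x_\lambda(\nu)$ by row and column moves and their inverses. The limits in Definition \ref{d:type} exist, and $\lambda$ is the type of $x$.
\end{pro}

\begin{proof} Among the weights connected to $x$, choose one maximizing the sum of the squares of the entries of both contents. Row moves preserve the column content, and conversely. Our sum is strictly convex along each string and is invariant under the simple reflections. So the chosen weight is both row and column extremal, for the period $(p,q)$. Applying reflections, we may assume that both of its contents are weakly decreasing.

It remains extremal after we insert empty rows and columns. Indeed, a simple reflection for the period $N$ either exchanges an inserted empty row with a neighbor, or acts on two of the original rows as before. In the first case the diagram is automatically at an end of its string.

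By Theorem \ref{t:can}(1), its row content is a weight of $M_\lambda$, where $\lambda^t$ is its column content. So the row content is dominated by the column content. By transposition, the two are equal. By Theorem \ref{t:can}(2) and the proof of Theorem \ref{t:schur}, the weight is some $x_\lambda(\nu)$.

A union of $k$ chains contains at most $k$ points from each row. For $x_\lambda(\nu)$, this bound is attained by the $k$ largest standard chains, so $\on{cov}_k(N)=N(\lambda_1+\cdots+\lambda_k)$. It therefore suffices to show that a move changes $\on{cov}_k(N)$ by an amount bounded independently of $N$.

Given a finite set of points, record their rows as a word, reading the columns in decreasing order and each column in increasing order. Chains become strictly decreasing subwords, and the bracketing rule becomes the usual crystal operator on words. The latter preserves the shape of the insertion tableau, and hence, by Greene's theorem, the largest size of a union of $k$ strictly decreasing subwords \cite{Gr}, \cite[Chapter 5]{Lo}. Within rows $0,\ldots,Np-1$, a row move is a composite of such operators, up to adding or deleting a bounded number of points at the ends. For column moves, argue with columns $0,\ldots,Nq-1$ instead. The two windows differ by a bounded number of points.
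\end{proof}

\subsection{Asymptotics} For $\tau>0$, let $\ch M$ be the trace of $e^{-\tau L_0}$ on $M$. Here we shift $L_0$ so that it acts on the top of $\pi(x)$ by $h(x)$. Then $\ch$ is multiplicative for $\circ$. Write $\delta(\lambda)=\sum_m\binom{k_m}2$ for the number of positive roots of $F_\lambda$.

\begin{pro}\label{p:asym} There are positive functions $f_m(\tau)$ such that, for each $\lambda$ and $\nu$, the ratio
\[ \ch L_\lambda(\nu)\Big/\Big(\tau^{\delta(\lambda)}\prod_af_{\lambda_a}(\tau)\Big) \]
has a finite nonzero limit as $\tau\to0$.
\end{pro}

\begin{proof} Put $\mathbf r=(r_{1+j},\ldots,r_{m+j})$ and $\mathbf s=(s_1,\ldots,s_m)$. Write a bar for the projection to vectors of sum zero, and $\Sigma$ for the sum of the entries of $c_m(0)$. The alternating formula for $[C_m(j)]$ gives
\[ \ch C_m(j)=\frac{e^{-\tau(\Sigma+pqj)^2/2pqm}}{\prod_{i\geqslant1}(1-e^{-i\tau})^m}\sum_{w\in S_m}\sum_\beta\on{sgn}(w)\,e^{-\tau|q\bar{\mathbf r}-pw\bar{\mathbf s}+pq\beta|^2/2pq}, \]
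where $\beta$ runs over the root lattice of $\fsl_m$.

Poisson summation turns the sum over $\beta$ into a sum over the weight lattice, in which a weight $\mu$ carries the factor $e^{-2\pi^2|\mu|^2/pq\tau}$. The sum over $w$ kills the singular weights. So the leading term comes from the orbit of $\rho$. By the Weyl denominator formula, its coefficient is a nonzero constant times
\[ \prod_{1\leqslant a<b\leqslant m}\sin\frac{\pi(r_{b+j}-r_{a+j})}p\,\sin\frac{\pi(s_b-s_a)}q. \]
This is positive and independent of $j$. Hence, for some function $f_m$ and some $\eta>0$,
\[ \ch C_m(j)=f_m(\tau)\,e^{-\tau(\Sigma+pqj)^2/2pqm}\big(1+O(e^{-\eta/\tau})\big). \]
Substitute this into \eqref{e:jt}. After removing $f_m^{k_m}$ and factors tending to one, the $m$th determinant is, up to an exponentially small error, the Vandermonde determinant of the numbers $e^{-\tau pq(\nu_a-a)/m}$. As the integers $\nu_a-a$ are distinct, it vanishes at $\tau=0$ to order exactly $\binom{k_m}2$.
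\end{proof}

\section{Cofiniteness I: integral weights}\label{s:I}

In this section we prove Theorem \ref{t:main} for a single integrality class. We first reach $L_\lambda(0)$ from the vacuum module, and then reach the other $L_\lambda(\nu)$ from $L_\lambda(0)$. The second part requires passing through modules which are not known to be simple.

Until Section \ref{ss:int} we assume that $p>q$. In particular, the size $m$ of a standard chain satisfies $m\leqslant q<p$.

\subsection{Paths from the vacuum}

\begin{pro}\label{p:vac} We have $\sW_n\pth L_\lambda(0)$.
\end{pro}

\begin{proof} We induct on the number of parts. If there is only one, $L_\lambda(0)$ is a quotient of $\sW_n$. Otherwise, let $m$ be the largest part of $\lambda$, and let $\mu$ be obtained by deleting it. The embedding $\sW_n\subset\sW_{n-m}\otimes\sW_m$, the inductive hypothesis and Lemma \ref{l:path}(2) give
\[ \sW_n\pth\sW_{n-m}[-Qm]\circ C_m(0)\pth L_\mu(0)[-Qm]\circ C_m(0). \]

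The diagram of any integer translate of $x_\mu(0)$ occupies at most $m<p$ consecutive rows per period. By Example \ref{ex:empty}, we may shift the whole diagram by one row using row moves. If $m<q$, we may likewise shift it by one column. Since
\[ Qm=q(p-m)-p(q-m), \]
shifting by $p-m$ rows and $q-m$ columns gives $L_\mu(0)[-Qm]\pth L_\mu(0)$, by Theorem \ref{t:move}. Hence $\sW_n\pth L_\mu(0)\circ C_m(0)$.

Finally, write $\lambda=\lambda'\cup(m^k)$, where the parts of $\lambda'$ are less than $m$. By Corollary \ref{c:branch} and Proposition \ref{p:top}, there is a surjection
\[ L_\mu(0)\circ C_m(0)\simeq L_{\lambda'}(0)\circ L_{(m^{k-1})}(0)\circ C_m(0)\to L_{\lambda'}(0)\circ L_{(m^k)}(0)\simeq L_\lambda(0).\qedhere \]
\end{proof}

\subsection{Paths between extremal weights}

\begin{pro}\label{p:frob} If all entries of the dominant weight $\nu$ are nonnegative, then $L_\lambda(0)\pth L_\lambda(\nu)$.
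\end{pro}

We will use the following lemma.

\begin{lem}\label{l:cyclic} Let $c$ be an integral weight whose diagram has at most one point in each row. Let $y$ be an entry of $c$ such that the row following that of $y$ is empty, and let $c'$ be obtained by replacing $y$ with $y+q$. Let $Z$ be a product of simple modules with integral weights, whose top weight has no entry in $y+p\ZZ_{>0}$. Then, for $l\geqslant1$, the submodules
\[ K\subset L(c^l)\circ Z\qquad\text{and}\qquad K'\subset L(c'^l)\circ Z \]
generated by the tops satisfy $K\pth K'$.
\end{lem}

\begin{proof} By Example \ref{ex:empty}, we may pass from $c^l$ to $c'^l$ by $l$ row moves. Theorem \ref{t:move} and Lemma \ref{l:path}(2) give $l$ corresponding steps from $L(c^l)\circ Z$ to $L(c'^l)\circ Z$. Starting from $K$ and taking successive images, we obtain a submodule $N\subset L(c'^l)\circ Z$ which contains the top, with $K\pth N$. We claim that $N=K'$.

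Let $x$ and $x'$ be the top weights of $K$ and $K'$, and let $x''\in\on{gen}(N)$. By Corollary \ref{c:gen}, $x''$ is obtained from $x$ by moving a point to the next row $l$ times. Also, $L(x'')$ is a composition factor of $L(c'^l)\circ Z$, so $x''$ has the same row content as $x'$.

The change in row content determines the number of moves out of each row modulo $p$, up to adding a common constant. The total number of moves fixes this constant. So all $l$ moves start from the row of $y$, and $x''$ is obtained from $x$ by adding $q$ to $l$ entries lying in $y+p\ZZ$. By hypothesis these entries are at most $y$, whence $h(x'')\leqslant h(x')$. As $h(x')$ is the lowest conformal weight of $N$, it follows that $N$ is generated by its top.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:frob}] By Corollary \ref{c:branch}, $L_\lambda(\nu)$ is the product, in any order, of one simple module for each size of part. By Lemma \ref{l:path}(2), we may alter these one at a time. So assume that $\lambda=(m^k)$.

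For a dominant weight $\mu$, let $K(\mu)\subset C_m(\mu_1)\circ\cdots\circ C_m(\mu_k)$ be the submodule generated by the top. Then $K(0)=L_\lambda(0)$ by Proposition \ref{p:top}, and $K(\nu)$ surjects onto $L_\lambda(\nu)$. We can build $\nu$ by adding the columns of its Young diagram from left to right. So it suffices to show
\[ K(\mu)\pth K(\mu+\be_1+\cdots+\be_l)\qquad\text{whenever }\mu_1=\cdots=\mu_l. \]
Put $j=\mu_1$ and $Z=C_m(\mu_{l+1})\circ\cdots\circ C_m(\mu_k)$. By Proposition \ref{p:top}, our two modules are generated by the tops of $L(c_m(j)^l)\circ Z$ and $L(c_m(j+1)^l)\circ Z$.

We pass from $c_m(j)$ to $c_m(j+1)$ as follows. First move the point in row $m-1$, one row at a time, to row $p-1$. Next move the points in rows $m-2,\ldots,0$, in that order, to the following rows. Finally move the point in row $p-1$ to row $p$.

Each time, the point enters a row which is empty for the moving chain. It leaves either a row containing no point of the top weight of $Z$, or its original position in $c_m(j)$. In the latter case, the point of $c_m(j')$ in the same row lies in a weakly larger column for all $j'\leqslant j$, and so corresponds to a weakly smaller entry. Thus Lemma \ref{l:cyclic} applies to each move.
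\end{proof}

\subsection{The integral case}\label{ss:int}

\begin{theo}\label{t:int} For any coprime $p,q$ and any integral weight $x$, the module $L(x)$ is $C_1$-cofinite.
\end{theo}

\begin{proof} Suppose first that $p\neq q$. By transposition, we may assume $p>q$. By Proposition \ref{p:reduce} and Theorem \ref{t:move}, we may assume $x=x_\lambda(\nu)$. Twisting by $pq$ replaces each $\nu_a$ with $\nu_a+\lambda_a$, so we may also assume that the entries of $\nu$ are nonnegative. Then $\sW_n\pth L(x)$ by Propositions \ref{p:vac} and \ref{p:frob}, and we conclude by Lemma \ref{l:path}(1).

It remains to treat $p=q=1$. Then $Q=0$, and the $U_d$ are the elementary symmetric polynomials in the $J_i$. By symmetry and Lemma \ref{l:phi}, each vector $e^{\pm\be_i}$ generates a $C_1$-cofinite module. Applying their vertex operators to the vacuum and using Proposition \ref{p:growth}, we find that the top of $\pi(x)$ lies in a $C_1$-cofinite submodule. The standard positive definite Hermitian form on $\pi(x)$ is invariant under $\sW_n$. So this submodule is semisimple, and has $L(x)$ as a quotient.
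\end{proof}

\section{Cofiniteness II: several integrality classes}\label{s:II}

We now finish the proof of Theorem \ref{t:main}. The remaining ingredient is that $C_1$-cofiniteness of a product does not depend on the momenta of its factors. This lets us test it at a point where all the classes merge.

\subsection{Varying the momenta}

\subsubsection{} Let $M_1,\ldots,M_g$ be simple modules with integral weights for $\sW_{n_1},\ldots,\sW_{n_g}$. For $a\in\CC^g$, put
\[ E(a):=M_1[a_1]\circ\cdots\circ M_g[a_g]. \]

\begin{pro}\label{p:family} Suppose that $E(a)$ is $C_1$-cofinite for one value of $a$. Then the following hold for every $a$.
\begin{enumerate}
\item The modules $E(a)$ and $E(a)^\vee$ are $C_1$-cofinite.
\item For every nonzero submodule $S\subset E(a)$, there is a surjective intertwining operator $X\times S\to E(a)$ with $X$ a $C_1$-cofinite module.
\end{enumerate}
\end{pro}

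\begin{proof} The modules $E(a)$ have a common underlying graded vector space, on which the modes act polynomially in $a$. So the dimension of each graded piece of $E(a)/C_1(E(a))$ is upper semicontinuous. It follows that $E(a)$ is $C_1$-cofinite for very general $a$, i.e. away from countably many hypersurfaces. For very general $a$ it is also simple, by Corollary \ref{c:factor}. Hence
\[ E(a)^\vee\simeq M_1^\vee[-a_1]\circ\cdots\circ M_g^\vee[-a_g] \]
is $C_1$-cofinite for very general $a$ as well.

Let $A_i$ be the quotient of $\sW_{n_i}$ by the ideal of fields which vanish on $M_i$. The action $A_i\times M_i\to M_i$ corresponds to an intertwining operator
\begin{equation}\label{e:dualvac} M_i\times M_i^\vee\to A_i^\vee, \end{equation}
which is surjective because the action is faithful. By Theorem \ref{t:int} and Proposition \ref{p:growth}, $A_i^\vee$ is $C_1$-cofinite, and so has a simple quotient. Equivalently, $A_i$ has a simple submodule $I_i$, which is an ideal.

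From \eqref{e:dualvac} we obtain a nonzero operator $M_i\times M_i^\vee\to I_i^\vee$. Apply $\sigma$, which agrees with the contragredient on simple modules. Up to twists, we now have nonzero, hence surjective, operators
\[ M_i^\vee\times M_i\to I_i\qquad\text{and}\qquad I_i\times M_i\to M_i. \]
Twist these, and take their tensor products over $i$. Every point of $\CC^g$ is a sum of two very general points. So the first family of operators and Proposition \ref{p:growth} show that $I_1[c_1]\circ\cdots\circ I_g[c_g]$ is $C_1$-cofinite for {\em every} $c\in\CC^g$. The second family then shows that every $E(a)$ is $C_1$-cofinite. The same argument applies to the modules $M_i^\vee$, which proves (1).

For (2), take $X=I_1\otimes\cdots\otimes I_g$. We have just seen that it is $C_1$-cofinite over $\sW_n$. It is an ideal of $A=A_1\otimes\cdots\otimes A_g$, and $E(a)$ is a simple $A$-module on which it acts nontrivially. The vectors killed by all modes of $X$ form an $A$-submodule, so there are none besides zero. The image of the action $X\times S\to E(a)$ is therefore nonzero. By weak associativity \cite[\S4.5]{LL} it is an $A$-submodule, and hence is all of $E(a)$.
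\end{proof}

\subsection{The proof of Theorem \ref{t:main}}

\subsubsection{} Row and column moves act on each integrality class separately. So by Theorem \ref{t:move}, Proposition \ref{p:reduce} and Corollary \ref{c:factor}, we may assume that
\begin{equation}\label{e:normal} L(x)\simeq L_{\lambda^1}(\nu^1)[a_1]\circ\cdots\circ L_{\lambda^g}(\nu^g)[a_g], \end{equation}
where the $a_i$ are distinct modulo $\ZZ$. Changing each $a_i$ by a multiple of $pq$, we may assume that the entries of the $\nu^i$ are nonnegative. Put $\lambda=\bigcup_i\lambda^i$.

\begin{proof}[Proof of sufficiency] Suppose that no two of the $\lambda^i$ have a common part. If $p=q=1$, all parts equal one, so $g=1$ and we are done by Theorem \ref{t:int}. Otherwise we may assume that $p>q$, since transposition preserves types.

By Corollary \ref{c:branch}, $L_{\lambda^1}(0)\circ\cdots\circ L_{\lambda^g}(0)$ is the simple module $L_\lambda(0)$. This is $C_1$-cofinite by Theorem \ref{t:int}. By Proposition \ref{p:family}(1), so is
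\[ L_{\lambda^1}(0)[a_1]\circ\cdots\circ L_{\lambda^g}(0)[a_g]. \]
By Corollary \ref{c:factor}, the factors of such a product may be reordered. Bring each in turn to the front, and apply Proposition \ref{p:frob} and Lemma \ref{l:path}(2). This gives a sequence of steps from the above module to \eqref{e:normal}. So $L(x)$ is $C_1$-cofinite by Lemma \ref{l:path}(1).
\end{proof}

\begin{proof}[Proof of necessity] Suppose that $L(x)$ is $C_1$-cofinite, and consider
\[ E=L_{\lambda^1}(\nu^1)\circ\cdots\circ L_{\lambda^g}(\nu^g). \]
By Proposition \ref{p:family}(1), $E^\vee$ is $C_1$-cofinite, and so has a simple quotient. Thus $E$ has a simple submodule $S$. By Corollary \ref{c:branch}, $S\simeq L_\lambda(\nu)$ for some $\nu$, and by Theorem \ref{t:int} it is $C_1$-cofinite.

Propositions \ref{p:family}(2) and \ref{p:growth} now give constants $A$ and $c$ with $\dim E_{\leqslant i}\leqslant A\dim S_{\leqslant i+c}$ for all $i$. Multiplying by $e^{-i\tau}$ and summing over $i$, we see that $\ch E/\ch S$ stays bounded as $\tau\to0$. On the other hand, by Proposition \ref{p:asym} this ratio is asymptotic to a nonzero multiple of
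\[ \tau^{\,\delta(\lambda^1)+\cdots+\delta(\lambda^g)-\delta(\lambda)}. \]
Hence $\delta(\lambda)\leqslant\sum_i\delta(\lambda^i)$. But $\delta(\lambda)-\sum_i\delta(\lambda^i)$ is the number of pairs of equal parts belonging to different $\lambda^i$. So there are no such pairs.
\end{proof}

\subsection{Submodules} We end with the application announced in the introduction.

\begin{cor}\label{c:sub} If $p,q\geqslant2$, then $\sW_4$ has a $C_1$-cofinite module with a simple submodule which is not $C_1$-cofinite.
\end{cor}

\begin{proof} Take $M_1=L_{(1,1)}(0)$ and $M_2=C_2(0)$. By Theorem \ref{t:main}, the hypothesis of Proposition \ref{p:family} holds. Tensoring the operators \eqref{e:dualvac} and applying Proposition \ref{p:growth}, we find that $A_1^\vee[c]\circ A_2^\vee$ is $C_1$-cofinite for every $c$.

Each $A_i$ surjects onto the simple vacuum module $C_2(0)$. So our module contains $C_2(0)^\vee[c]\circ C_2(0)^\vee$. For $c\notin\ZZ$ the latter is simple, with two classes of type $(2)$. By Theorem \ref{t:main}, it is not $C_1$-cofinite.
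\end{proof}

\end{document}
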